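\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problemBV}{Problem 5.1}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ram}{[\omega]^\omega}
\newcommand{\res}{\upharpoonright}
\newcommand{\XX}{\mathcal X}
\newcommand{\St}{\mathcal S}
\newcommand{\FF}{\mathbb F}

\title[Hyperfiniteness on Ramsey co-null sets]
{Countable Borel equivalence relations need not be hyperfinite
on a Ramsey co-null set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
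We construct a countable Borel equivalence relation on $\Ram$ that
is not hyperfinite on any Ramsey co-null Borel set. This answers
Problems 5.1 and 5.2 of Bursics and Vidny\'anszky negatively.
In fact, copies of any countable Borel equivalence relation, Borel
action, or Borel graph can be arranged on $\Ram$ so that every Ramsey
co-null Borel set contains an entire copy.
Turing equivalence is a natural counterexample, and arithmetic
equivalence fails to be hyperfinite even on every Ramsey positive
arithmetical set.
The proofs produce perfect sets that can be reconstructed from each
of their members, using introreducible sets, a game of Martin, and,
for arithmetical sets, Cintioli's color profiles.
\end{abstract}

\maketitle

\section{Introduction}

A countable Borel equivalence relation (CBER) is hyperfinite if it is
the union of an increasing sequence of Borel equivalence relations
with finite classes. Whether this can be achieved by discarding a
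small set depends on the meaning of ``small''. Every CBER on a Polish
space is hyperfinite on a comeager set, by work of
Sullivan--Weiss--Wright \cite{SWW} and Hjorth--Kechris \cite{HK}.
On the other hand, a free action of the free group $\FF_2$ that
preserves a probability measure is not hyperfinite on any set of
measure one.

The space $\Ram$ of infinite sets of natural numbers has its own
small sets, the Ramsey null sets. A theorem of Mathias and Soare says
that every CBER on this space is hyperfinite on the infinite subsets
of some infinite set, and hence on a Ramsey positive set; see
\cite{Soare,KSZ} and \cite[Theorem 1.1]{BV}.
Panagiotopoulos and Wang \cite{PW} obtained smoothness on a positive
set in the Carlson--Simpson space. Bursics and Vidny\'anszky
\cite[Theorem 1.2]{BV} then extended the Mathias--Soare theorem to
all topological Ramsey spaces. They left open whether a positive set
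can be improved to a co-null one.

\begin{problemBV}[\cite{BV}]
Is every CBER on $\Ram$ hyperfinite on some Ramsey co-null Borel set?
\end{problemBV}

Their Problem 5.2 asks whether the separated covers used in their
proof can always be made to cover a co-null set. We recall its
statement in Section~\ref{sec:transfer}.

Recent work points in the positive direction: the relation of
generating the same extension is hyperfinite on the Mathias generics
over a countable transitive model \cite{MFH}. Those generics, however,
do not form a co-null set.

We answer both problems negatively, and show that discarding a Ramsey
null Borel set may fail to simplify a relation at all.
The obstruction comes from introreducibility. An infinite set is
\emph{uniformly introreducible} if one Turing functional computes it
from all of its infinite subsets. Cintioli \cite{Cin} recently proved
that every infinite introenumerable set has a subset of this kind.
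His proof builds a homogeneous set for a clopen coloring canonically
from a \emph{color profile}, a table of limiting colors which each
infinite subset can recover. A second decoder supplies the oracle
that this recovery needs.

We apply this scheme to perfect sets in Sections~\ref{sec:profile}
and~\ref{sec:reconstruction}. Our main theorem uses Dekker sets and a
game of Martin. Suppose that one decoder
recovers a parametrized perfect set from any of its members.
Then distinct sets recovered by that decoder are disjoint, and we may
place a copy of a prescribed relation on each of them. The task is to
find such a perfect set inside every co-null Borel set.

\medskip
\paragraph{\textit{Statement and conventions}}

We work in ZFC and identify subsets of $\omega$ with points of
$2^\omega$. The letters $s,t$ denote finite subsets of $\omega$, and
$\max\varnothing=-1$. For infinite $H$, put $H_{>m}=H\cap(m,\infty)$.
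The \emph{cube} $[H]^\omega$ consists of the infinite subsets of $H$,
and
\[
 [s,H]=\{s\cup S:S\in[H_{>\max s}]^\omega\}.
\]
A set $N\subseteq\Ram$ is \emph{Ramsey null} if for all $s$ and $H$
there is $H'\in[H]^\omega$ with $[s,H']\cap N=\varnothing$.
These sets form a $\sigma$-ideal. A set is \emph{positive} if it is
not Ramsey null, and \emph{co-null} if its complement is Ramsey null.
In particular, a co-null set meets every cube.

We write $\equiv_T$ for Turing equivalence and $\equiv_A$ for
arithmetic equivalence. Both are CBERs. A CBER is \emph{universal} if
every CBER is Borel reducible to it.

Besides the Lusin--Souslin theorem and the Borel isomorphism theorem
\cite[15.1, 15.6]{Kechris}, the main proofs use three classical facts.
\begin{enumerate}
\item[(F1)] For Borel $C\subseteq\Ram$ and all $s,H$, there is
$H'\in[H]^\omega$ such that $[s,H']$ is contained in $C$ or disjoint
from $C$ \cite{GP}. Thus a positive Borel set contains some $[s,H]$.
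\item[(F2)] Games on $\{0,1\}$ with Borel payoff are determined
\cite{MartinBorel}.
\item[(F3)] The orbit relation $E_\infty$ of the shift action of
$\FF_2$ on $2^{\FF_2}$ is universal. Its restriction to the free part
of the action is not hyperfinite \cite{DJK}.
\end{enumerate}

By a \emph{structure} $\St$ we mean a CBER, a Borel action of a
countable group, or a Borel graph, on a nonempty standard Borel space
$Y$. We write $2^\omega\times\St$ for the structure on
$2^\omega\times Y$ that is the disjoint union of a copy of $\St$ on
each $\{q\}\times Y$. A set is \emph{invariant} if it is a union of
classes, orbits, or connected components, respectively.

\begin{theorem}\label{thm:main}
There is a Borel bijection $\Theta:2^\omega\times2^\omega\to\Ram$
such that every Borel set meeting every cube contains
$\Theta(\{p\}\times2^\omega)$ for some $p$.

Consequently, for every structure $\St$ there is a structure
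$\widehat\St$ on $\Ram$, Borel isomorphic to $2^\omega\times\St$,
with the following property. Every Ramsey co-null Borel set contains
an invariant Borel set on which $\widehat\St$ is again Borel
isomorphic to $2^\omega\times\St$.
\end{theorem}

The second theorem concerns two familiar relations. Its last
assertion shows that the positive set in the Mathias--Soare theorem
cannot always be arithmetically defined.

\begin{theorem}\label{thm:natural}
Neither $\equiv_T$ nor $\equiv_A$ is hyperfinite on any Borel subset
of $\Ram$ that meets every cube. Moreover, $\equiv_A$ is not
hyperfinite on any Ramsey positive arithmetical set.
\end{theorem}

\medskip
\paragraph{\textit{Proof strategy and organization.}}
Section~\ref{sec:profile} extends color profiles from clopen colorings
to arbitrary Borel sets. The coherence condition and the test for
candidates are taken from \cite[Section 5]{Cin}. Coherence no longer
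guarantees that a sequence has the predicted colors, so we add one
family of requirements for each countable union in the Borel code.
This step resembles the truth lemma for Mathias forcing with a filter
\cite{Mathias}.

Section~\ref{sec:reconstruction} builds a perfect subset of a positive
Borel set from its profile, alternating requirements with coding as in
Friedberg's jump inversion. Each member recovers the profile and then
repeats the construction. This proves the last assertion of
Theorem~\ref{thm:natural}. Composing with a decoder for the Borel code
also shows that $\equiv_A$ is not hyperfinite on any co-null set of
finite Borel rank.

The decoder obtained in this way has about the same Borel rank as the
given set, so it cannot serve for all ranks at once.
Section~\ref{sec:game} also composes two decoders, but
reconstructs a winning strategy. The game is
a uniform version of the one behind Martin's cone theorem and his
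pointed perfect trees \cite{MartinCone}; see also \cite{MSS}.
That section does not depend logically on the two before it.

Section~\ref{sec:transfer} proves the theorems and answers the two
problems. It also treats other Ramsey spaces and cubes of
introenumerable sets. Section~\ref{sec:questions} lists what remains
open.

\section{The profile of a Borel set}\label{sec:profile}

A profile records which sets in a Borel code contain a given finite
set followed by a remote tail of a fixed reservoir. We show that this
countable table suffices to construct points with the recorded
behavior. The reservoir itself is needed only to prove that certain
searches halt.

\begin{definition}
A \emph{presentation} of a Borel set $B\subseteq\Ram$ is a sequence
$(C_k)_{k\in\omega}$ of subsets of $\Ram$ with $C_0=B$, in which each
$k$ carries a description of one of these forms:
\begin{enumerate}
\item $C_k=\varnothing$, or $C_k=\{x:n\in x\}$ for a specified $n$;
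\item $C_k=\Ram\setminus C_m$ for a specified $m$;
\item $C_k=\bigcup_nC_{k_n}$ for a specified sequence $(k_n)$.
\end{enumerate}
We require the relation ``$C_m$ occurs in the description of $C_k$''
between indices to be well-founded. The presentation is
$Z$-computable if the descriptions are uniformly computable from $Z$.
\end{definition}

Every Borel set has a presentation. If $B$ is arithmetical in $Z$,
the numerical instances of the subformulas of a defining formula give
a $Z$-computable presentation. These instances have bounded
complexity, so in this case
\begin{equation}\label{eq:arith}
 \{(k,x):x\in C_k\}\text{ is arithmetical in }Z.
\end{equation}
For the rest of the section, fix a presentation of a positive Borel
set $B$.

\begin{lemma}[Existence of a profile]\label{lem:profile}
There are an infinite set $G$, values $\tau(s,k)\in\{0,1\}$, and
numbers $N(s,k)\geq\max s$ such that, for all $s$ and $k$,
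\begin{equation}\label{eq:profile}
 s\cup S\in C_k\iff\tau(s,k)=1
 \qquad(S\in[G_{>N(s,k)}]^\omega).
\end{equation}
Moreover, $\tau(s,0)=1$ for some $s$.
\end{lemma}

\begin{proof}
Choose $[t,H]\subseteq B$ by (F1), and list all pairs $(s,k)$.
Use (F1) repeatedly to obtain infinite sets
$H\supseteq H_0\supseteq H_1\supseteq\cdots$ such that, if $(s,k)$ is
the $e$th pair, then $[s,H_e]$ is contained in $C_k$ or disjoint from
it. Set $\tau(s,k)=1$ in the first case and $\tau(s,k)=0$ in the second.
Let $G$ be the range of an increasing sequence whose $e$th term lies
in $H_e$. Each $H_e$ contains a tail of $G$, which gives the numbers
$N(s,k)$. Since $G\subseteq H$, we have $\tau(t,0)=1$.
\end{proof}

We call $\tau$ a \emph{profile} of the presentation.
Applying \eqref{eq:profile} to a sufficiently remote tail of $G$
gives the following rules, for every $s$:
\begin{enumerate}
\item[(P1)] If $C_k=\varnothing$, then $\tau(s,k)=0$.
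If $C_k=\{x:n\in x\}$, then $\tau(s,k)=1$ exactly when $n\in s$.
\item[(P2)] If $C_k$ is the complement of $C_m$, then
$\tau(s,k)=1-\tau(s,m)$.
\item[(P3)] If $C_m\subseteq C_k$, then $\tau(s,m)\leq\tau(s,k)$.
\item[(P4)] If $l\in G$ and $l>N(s,k)$, then
$\tau(s\cup\{l\},k)=\tau(s,k)$.
\end{enumerate}
For (P4), choose the tail $S$ above both $l$ and $N(s\cup\{l\},k)$.
Both sides then record whether $s\cup\{l\}\cup S\in C_k$.

Say that $l$ is a \emph{candidate over} $b\in\omega$ if $l>b$ and
\[
 \tau(s\cup\{l\},k)=\tau(s,k)
 \qquad(s\subseteq[0,b],\ k\leq b).
\]
This is decidable in $\tau$. By (P4), all sufficiently large members
of $G$ are candidates over $b$.

A finite or infinite sequence $l_0<l_1<\cdots$ is \emph{coherent} if
each $l_{i+1}$ is a candidate over $l_i$. Given such a sequence,
$j\leq i$, and $s\subseteq[0,l_j]$, write
\[
 s^{j,i}=s\cup\{l_{j+1},\ldots,l_i\}.
\]
Induction on $i$ gives
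\begin{equation}\label{eq:coherent}
 \tau(s^{j,i},k)=\tau(s,k)\qquad(k\leq l_j).
\end{equation}

A triple $(j,s,k)$ is \emph{active} for the sequence if
$s\subseteq[0,l_j]$, $k\leq l_j$, $\tau(s,k)=1$, and $C_k$ is described
as a union $\bigcup_nC_{k_n}$. An active triple is \emph{satisfied} if
there are $i\geq j$ and $n$ with
\[
 k_n\leq l_i\quad\text{and}\quad\tau(s^{j,i},k_n)=1.
\]
Both properties are preserved when the sequence is extended.

\begin{lemma}[Satisfying one triple]\label{lem:dense}
If $(j,s,k)$ is active for a finite coherent sequence
$l_0<\cdots<l_i$, then it is satisfied by some finite coherent
extension.
\end{lemma}

\begin{proof}
Continue the sequence forever as follows. For $h\geq i$, let
$l_{h+1}\in G$ be a candidate over $l_h$ that exceeds $N(t,m)$ for all
$t\subseteq[0,l_h]$ and $m\leq l_h$.
Put $y=s\cup\{l_h:h>j\}$. For every $h\geq i$, the set $y$ is the union
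of $s^{j,h}$ and an infinite subset of $G$ whose least element is
$l_{h+1}$. Hence \eqref{eq:profile} gives
\[
 y\in C_m\iff\tau(s^{j,h},m)=1\qquad(h\geq i,\ m\leq l_h).
\]
Take $h=i$ and $m=k$. By \eqref{eq:coherent}, we get $y\in C_k$, so
$y\in C_{k_n}$ for some $n$. Now take $h\geq i$ with $l_h\geq k_n$.
Then $\tau(s^{j,h},k_n)=1$, and $l_0<\cdots<l_h$ is the required
extension.
\end{proof}

\begin{lemma}[The profile predicts membership]\label{lem:truth}
Suppose that an infinite coherent sequence satisfies all its active
triples. Then, for all $j$, all $s\subseteq[0,l_j]$, and all
$k\leq l_j$,
\[
 s\cup\{l_h:h>j\}\in C_k\iff\tau(s,k)=1.
\]
\end{lemma}

\begin{proof}
We argue by well-founded induction on the description of $C_k$, for
all $j$ and $s$ at once. Let $y=s\cup\{l_h:h>j\}$. Note that
$y=s^{j,i}\cup\{l_h:h>i\}$ for every $i\geq j$. So if $C_m$ occurs in
the description of $C_k$, the induction hypothesis gives
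\begin{equation}\label{eq:induction}
 y\in C_m\iff\tau(s^{j,i},m)=1\qquad(i\geq j,\ l_i\geq m).
\end{equation}

The case $C_k=\varnothing$ is (P1). If $C_k=\{x:n\in x\}$, choose
$i\geq j$ with $l_i\geq n$. Then $n\in y$ exactly when $n\in s^{j,i}$,
and the claim follows from (P1) and \eqref{eq:coherent}.
If $C_k$ is the complement of $C_m$, combine \eqref{eq:induction},
(P2), and \eqref{eq:coherent}.

Finally, let $C_k=\bigcup_nC_{k_n}$. If $y\in C_{k_n}$, then
$\tau(s^{j,i},k_n)=1$ for large $i$ by \eqref{eq:induction}.
Thus $\tau(s,k)=1$ by (P3) and \eqref{eq:coherent}.
Conversely, if $\tau(s,k)=1$, then $(j,s,k)$ is active and hence
satisfied. By \eqref{eq:induction}, $y$ belongs to some $C_{k_n}$.
\end{proof}

\section{Reconstructing a perfect set from any of its members}
\label{sec:reconstruction}

We now run one canonical construction for each message
$w\in2^\omega$. Lemma~\ref{lem:truth} is used twice. It puts the output
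in $B$, and it allows the profile to be read back from the output.
For the second use it is essential that the lemma covers finite sets
$s$ that are not contained in the output.

\begin{theorem}[Reconstruction in a positive set]\label{thm:reconstruct}
Let $B$ be a positive Borel set with a $Z$-computable presentation,
and let $\tau$ be a profile of it. There is a continuous injection
$w\mapsto x_w$ from $2^\omega$ into $B$ such that
\begin{equation}\label{eq:degrees}
 x_w\leq_TZ\oplus\tau\oplus w,\qquad
 w\leq_TZ\oplus\tau\oplus x_w,
\end{equation}
uniformly in $w$. Moreover, for all $w$, $s$, and $k$,
\begin{equation}\label{eq:recover}
 \tau(s,k)=1\iff
 s\cup(x_w)_{>m}\in C_k\text{ for all sufficiently large }m.
\end{equation}
\end{theorem}

\begin{proof}
Let $s_*$ be the first finite set with $\tau(s_*,0)=1$, and put
$l_0=\max(s_*\cup\{0\})$. Fix a computable list of all triples
$(j,s,k)$ in which the $e$th triple has $j\leq e$.

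\medskip\noindent
\textbf{Construction.}
At stage $e$ we extend the current finite coherent sequence in two
steps. First append the least candidate over its last term if
$w(e)=0$, and the second least candidate if $w(e)=1$.
The term $l_e$ is now defined, so we can decide whether the $e$th
triple is active. If it is, search in a fixed computable order for a
coherent extension together with numbers $i,n$ witnessing that the
triple is satisfied, and adopt the first extension found.
The search halts by Lemma~\ref{lem:dense}.

The resulting infinite sequence satisfies all its active triples. Put
\[
 x_w=s_*\cup\{l_1,l_2,\ldots\}.
\]
Lemma~\ref{lem:truth}, with $j=0$, $s=s_*$, and $k=0$, gives $x_w\in B$.
The construction consults only $Z$, $\tau$, and $w$. This proves the
first reduction in \eqref{eq:degrees} and the continuity of the map.

\medskip\noindent
\textbf{Recovering the profile.}
If $l_j\leq m<l_{j+1}$, then $(x_w)_{>m}=\{l_h:h>j\}$.
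For fixed $s$ and $k$ and all large $m$, this $j$ satisfies
$s\subseteq[0,l_j]$ and $k\leq l_j$.
So \eqref{eq:recover} follows from Lemma~\ref{lem:truth}.

\medskip\noindent
\textbf{Recovering the message.}
With oracle $Z\oplus\tau\oplus x_w$, repeat the construction.
At the start of stage $e$, the next element of $x_w$ is either the
least or the second least candidate over the last term, and this
reveals $w(e)$. The rest of the stage does not consult $w$.
This proves the second reduction and injectivity.
\end{proof}

The following standard observation turns such a family into a failure
of hyperfiniteness. It gives, in particular, the theorem of Slaman and
Steel \cite{SS} that $\equiv_T$ is not hyperfinite on any cone.

\begin{lemma}\label{lem:cone}
Let $\equiv$ be $\equiv_T$ or $\equiv_A$, and let $B$ be Borel.
Suppose there are a real $p$ and a Borel injection $w\mapsto x_w$ from
$2^\omega$ into $B$ with $x_w\equiv p\oplus w$ for all $w$.
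Then $\equiv$ is not hyperfinite on $B$.
\end{lemma}

\begin{proof}
Identify $2^\omega$ with $2^{\FF_2}$ by a computable enumeration of
$\FF_2$. Each shift is computable, so $w\mathrel{E_\infty}w'$ implies
$x_w\equiv x_{w'}$. Suppose that finite Borel equivalence relations
$R_n$ increase to the restriction of $\equiv$ to $B$. Then
\[
 \{(w,w')\in E_\infty:x_w\mathrel{R_n}x_{w'}\}\qquad(n\in\omega)
\]
are finite Borel equivalence relations increasing to $E_\infty$.
This contradicts (F3).
\end{proof}

\medskip
\paragraph{\textit{Supplying the oracle.}}
Code binary strings by natural numbers in the length-lexicographic
order, so that $0$ codes the empty string. For $\sigma\in2^\omega$, the
\emph{Dekker set} $F_\sigma$ consists of the codes of the initial
segments of $\sigma$; see \cite[Section 1]{GHPT}.
Let $\Psi_0^D(n)$ be the digit in position $n$ of the first string in
$D$ of length greater than $n$. Then
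\begin{equation}\label{eq:dekker}
 \Psi_0^D=\sigma\qquad(\sigma\in2^\omega,\ D\in[F_\sigma]^\omega).
\end{equation}

\begin{corollary}\label{cor:arith}
Suppose that $B$ is positive and arithmetical, or that $B$ is co-null
and of finite Borel rank. Then $B$ meets every arithmetic degree above
some fixed one, and $\equiv_A$ is not hyperfinite on $B$.
\end{corollary}

\begin{proof}
In the first case, let $Z=\varnothing$ and $B'=B$.
In the second, choose $Z$ in which $B$ is arithmetical, and let
$B'=B\cap[F_Z]^\omega$. This set contains a cube because $B$ is co-null.
In both cases $B'$ is positive, it is arithmetical in $Z$, and each of
its members computes $Z$.

Apply Theorem~\ref{thm:reconstruct} to a presentation of $B'$
satisfying \eqref{eq:arith}. By \eqref{eq:recover}, $\tau$ is
arithmetical in $Z\oplus x_w$, and hence in $x_w$.
Together with \eqref{eq:degrees}, this gives
$x_w\equiv_A(Z\oplus\tau)\oplus w$ for all $w$.
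Now use Lemma~\ref{lem:cone}.
\end{proof}

\begin{remark}
The clopen theorem \cite[Theorem 5.1]{Cin} recovers a homogeneous set
from all of its infinite subsets. We cannot ask for that conclusion
here. For a functional $\Phi$, consider the Borel set of those $x$
with $\Phi^{x_{>m}}=x$ for every $m$. It contains no $[s,H]$, since
$[s,H]$ has distinct members with a common tail. So it is Ramsey null.
Taking the union over all $\Phi$ shows that some co-null Borel set has
no uniformly introreducible member.
\end{remark}

\section{One decoder for all Borel ranks}\label{sec:game}

Formula \eqref{eq:recover} evaluates the sets $C_k$, so its complexity
grows with the rank of $B$. We now obtain a decoder that is a single
Turing functional. It first recovers a real $\sigma$ from $x$, as in
\eqref{eq:dekker}, and then uses $\sigma$ as a program to be run on $x$.

Through our coding of strings, regard each element of $2^\omega$ also
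as a function $2^{<\omega}\to\{0,1\}$. For $\sigma,p,x,a\in2^\omega$,
define
\[
 (\sigma\triangleright x)(n)=\sigma(x\res n),\qquad
 (p*a)(n)=p(a\res(n+1)).
\]
In a game where Player I plays the bits of $a$ and Player II those of
$x$, with I moving first, these are the responses of a strategy
$\sigma$ for I and a strategy $p$ for II.
Given a Turing functional $\Psi$, define a functional $\Lambda$ by
$\Lambda^x(n)=\Psi^x(x\res n)$. Thus
\begin{equation}\label{eq:compose}
 \Psi^x=\sigma\quad\Longrightarrow\quad
 \Lambda^x=\sigma\triangleright x.
\end{equation}

\begin{proposition}[A disjoint family of perfect sets]\label{prop:game}
Let $\XX\subseteq2^\omega$ be $G_\delta$, and let $\Psi$ and $\Lambda$
be as above. There are a $G_\delta$ set $P\subseteq2^\omega$ and a
continuous injection $\theta:P\times2^\omega\to\XX$ such that
\begin{equation}\label{eq:theta}
 \Lambda^{\theta(p,w)}=p\oplus w,\qquad\theta(p,w)\equiv_Tp\oplus w.
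\end{equation}
Moreover, suppose that a Borel set $B\subseteq\XX$ satisfies
\begin{equation}\label{eq:full}
 \forall\sigma\in2^\omega\ \exists x\in B\qquad\Psi^x=\sigma.
\end{equation}
Then $\theta(\{p\}\times2^\omega)\subseteq B$ for some $p\in P$.
\end{proposition}

\begin{proof}
\textbf{The family.}
Let
\[
 P=\{p\in2^\omega:\text{for all }a\in2^\omega,\
 p*a\in\XX\text{ and }\Lambda^{p*a}=a\}.
\]
For each $n$, the condition $\Lambda^{p*a}(n)\downarrow=a(n)$ is open
in $(p,a)$. So the condition on $(p,a)$ in the definition of $P$ is a
countable intersection of open conditions. Universal quantification
over the compact space $2^\omega$ preserves openness, and hence $P$ is
$G_\delta$.

For $p\in P$ and $w\in2^\omega$, put
\[
 \theta(p,w)=p*(p\oplus w).
\]
This point lies in $\XX$ and is uniformly computable from $p\oplus w$.
The definition of $P$, with $a=p\oplus w$, gives
$\Lambda^{\theta(p,w)}=p\oplus w$.
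This proves \eqref{eq:theta}, continuity, and injectivity.

\medskip\noindent
\textbf{The game.}
Let $B\subseteq\XX$ be a Borel set satisfying \eqref{eq:full}.
In round $n$, Player I plays $a(n)\in\{0,1\}$ and then Player II plays
$x(n)\in\{0,1\}$. Player II wins if
\[
 x\in B\quad\text{and}\quad\Lambda^x=a.
\]
The payoff is Borel, so one of the players has a winning strategy,
by (F2).

Let $\sigma$ be any strategy for I. By \eqref{eq:full}, there is
$x\in B$ with $\Psi^x=\sigma$. If II plays the bits of $x$, then I
produces $a=\sigma\triangleright x$, which equals $\Lambda^x$ by
\eqref{eq:compose}. Thus $\sigma$ is not winning.

Hence II has a winning strategy $p$. For every $a$ we have $p*a\in B$
and $\Lambda^{p*a}=a$. It follows that $p\in P$ and that
$\theta(p,w)\in B$ for all $w$.
\end{proof}

\begin{remark}
The set $P$ and the map $\theta$ are defined without reference to $B$.
Only the choice of $p$ depends on $B$. This is why a structure placed
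on the family in advance will work for all co-null sets.
For $\equiv_T$ alone there is a shorter route. By \eqref{eq:dekker}, a
set that meets every cube is cofinal in the Turing degrees, so
Martin's cone theorem and the Slaman--Steel theorem apply to it.
\end{remark}

\section{Transfer, both problems, and localization}\label{sec:transfer}

By \eqref{eq:dekker}, every set that meets all cubes satisfies
\eqref{eq:full} for $\Psi_0$. We use this to prove the two theorems,
and then choose particular structures in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:game} with $\XX=\Ram$ and $\Psi=\Psi_0$.
Every Borel set meeting every cube contains
$\theta(\{p\}\times2^\omega)$ for some $p\in P$.
It remains to enlarge $\theta$ to a bijection.

The range of $\theta$ is Borel by the Lusin--Souslin theorem.
Its complement $W$ in $\Ram$ is uncountable. To see this, let $\sigma$
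be constantly zero. By \eqref{eq:dekker} and \eqref{eq:compose},
$\Lambda^x$ is constantly zero for all $x\in[F_\sigma]^\omega$.
By \eqref{eq:theta}, at most one of these $x$ lies in the range of
$\theta$.

Choose a Borel bijection from $2^\omega\times2^\omega$ onto $W$.
Together with $\theta$, it gives a Borel bijection from
$(P\sqcup2^\omega)\times2^\omega$ onto $\Ram$.
Identifying $P\sqcup2^\omega$ with $2^\omega$ by a Borel bijection
yields $\Theta$.

Now let $\St$ be a structure on $Y$. Identify the second factor
$2^\omega$ with the uncountable standard Borel space
$2^\omega\times Y$. Use $\Theta$ to transport
$2^\omega\times(2^\omega\times\St)$ to a structure $\widehat\St$ on
$\Ram$. Since $2^\omega\times2^\omega$ is homeomorphic to $2^\omega$,
this structure is Borel isomorphic to $2^\omega\times\St$.
Each set $\Theta(\{p\}\times2^\omega)$ is Borel and invariant, and it
carries a copy of $2^\omega\times\St$. Every co-null Borel set contains
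one of these sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
Let $B$ be a Borel set meeting every cube. Proposition~\ref{prop:game}
gives $p$ such that $x_w=\theta(p,w)$ lies in $B$ and
$x_w\equiv_Tp\oplus w$ for all $w$.
Lemma~\ref{lem:cone} applies to both relations.
The last assertion is contained in Corollary~\ref{cor:arith}.
\end{proof}

\begin{corollary}[The first problem]\label{cor:first}
There are the following structures on $\Ram$.
\begin{enumerate}
\item A CBER that is universal on every Ramsey co-null Borel set.
\item A free Borel action of $\FF_2$ whose orbit relation is not
hyperfinite on any Ramsey co-null Borel set.
\item For each $d\geq2$, an acyclic $d$-regular Borel graph that has
Borel chromatic number $d+1$ on every Ramsey co-null Borel set.
\end{enumerate}
In particular, Problem 5.1 of \cite{BV} has a negative answer.
\end{corollary}

\begin{proof}
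For (1), apply Theorem~\ref{thm:main} to $E_\infty$.
For (2), apply it to the free part of the shift action, and use (F3).
For (3), apply it to an acyclic $d$-regular Borel graph with Borel
chromatic number $d+1$, which exists by a theorem of Marks
\cite{Marks}. Freeness, acyclicity, regularity, and the Borel chromatic
number are unchanged on passing from $\St$ to $2^\omega\times\St$.
\end{proof}

We turn to the second problem. Let $E$ be the increasing union of
Borel graphs $G_n$ of bounded degree, where loops are allowed.
A \emph{separated cover} consists of Borel sets $B_n$ and a function
$f:\omega\to\omega$ with $f(n+1)\geq2(f(n)+1)$, such that distinct
points of $B_n$ have $G_n$-distance greater than $f(n)$.
Bursics and Vidny\'anszky \cite[Theorem 1.4]{BV} prove that $E$ is then
hyperfinite on $\limsup_nB_n$. Their Problem 5.2 asks whether this set
can always be made co-null. Corollary~\ref{cor:first} rules this out,
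but more is true.

\begin{corollary}[The second problem]\label{cor:second}
There are a hyperfinite relation $E$ on $\Ram$ and graphs $G_n$ as
above such that $\limsup_nB_n$ is not Ramsey co-null for any separated
cover.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the action of $\mathbb Z$ on the circle
by an irrational rotation. Let $T$ generate the resulting free action
on $\Ram$. Its orbit relation $E$ is hyperfinite, as is that of every
Borel action of $\mathbb Z$ \cite{DJK}. Put
\[
 G_n=\{(x,T^jx):x\in\Ram,\ |j|\leq n+1\}.
\]
Given a separated cover, the sets $B_n,TB_n,\ldots,T^{f(n)}B_n$ are
pairwise disjoint. The growth condition gives $f(n)+2\geq2^{n+1}$.
So every $T$-invariant Borel probability measure $\mu$ satisfies
\[
 \sum_n\mu(B_n)\leq\sum_n\frac1{f(n)+1}<\infty,
\]
and hence $\mu(\limsup_nB_n)=0$ by the Borel--Cantelli lemma.
But every co-null Borel set contains an invariant copy of the
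rotation, and so has measure one for some such $\mu$.
\end{proof}

The argument also applies to two other Ramsey spaces.
The points of the \emph{Milliken space} are the infinite sequences of
nonempty finite sets $b_0,b_1,\ldots$ with $\max b_n<\min b_{n+1}$.
The cube below $X$ consists of the points whose terms are unions of
terms of $X$. The points of the \emph{Carlson--Simpson space} are the
partitions of $\omega$ into infinitely many pieces. The cube below $X$
consists of the points coarser than $X$. In both spaces, Ramsey co-null
sets meet every cube.

\begin{corollary}[Other Ramsey spaces]
Theorem~\ref{thm:main} holds with $\Ram$ replaced by the Milliken space
or the Carlson--Simpson space.
\end{corollary}

\begin{proof}
Code a block sequence by the set of its terms, and a partition by its
equivalence relation. Each space becomes a $G_\delta$ subset of
$2^\omega$. Every point $X$ uniformly computes the infinite set $m(X)$
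of the minima of its blocks or pieces. Put $\Psi^X=\Psi_0^{m(X)}$.

Given $\sigma$, let $X_\sigma$ be the sequence of singletons from
$F_\sigma$ in the first space. In the second, let it be the partition
into the intervals that begin at the elements of $F_\sigma$.
Every $X$ in the cube below $X_\sigma$ has $m(X)\subseteq F_\sigma$,
so $\Psi^X=\sigma$. These cubes are uncountable, and the proof of
Theorem~\ref{thm:main} goes through with them in place of
$[F_\sigma]^\omega$.
\end{proof}

By the Mathias--Soare theorem, the failure for $\equiv_T$ cannot hold
inside every cube. It does hold inside the cube of any infinite
\emph{introenumerable} set, that is, a set that is computably
enumerable in each of its infinite subsets.

\begin{corollary}[Localization]
Let $A$ be an infinite introenumerable set, and let
$B\subseteq[A]^\omega$ be a Borel set meeting $[H]^\omega$ for every
$H\in[A]^\omega$. Then $\equiv_T$ is not hyperfinite on $B$.
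\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{Cin}, $A$ has an infinite uniformly
introreducible subset $R=\{r_0<r_1<\cdots\}$.
Put $R_\sigma=\{r_n:n\in F_\sigma\}$. From any infinite
$D\subseteq R_\sigma$ we can compute $R$, then the infinite subset
$\{n:r_n\in D\}$ of $F_\sigma$, and then $\sigma$.
This is done by one functional $\Psi$, independent of $\sigma$ and $D$.
Since $B$ meets each $[R_\sigma]^\omega$, it satisfies \eqref{eq:full}.
Apply Proposition~\ref{prop:game} and Lemma~\ref{lem:cone}.
\end{proof}

\section{Conclusions and further questions}\label{sec:questions}

The Mathias--Soare theorem does not extend from positive sets to
co-null sets. By Theorem~\ref{thm:main}, any property of a CBER that
survives passage to invariant Borel subsets, and that can always be
achieved on a co-null Borel set, already holds for all CBERs.
The same is true for Borel actions and Borel graphs.
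Thus Problems 5.1 and 5.2 of \cite{BV} both have negative answers.

Our two reconstructions have different strengths. The profile argument
needs only the Galvin--Prikry theorem and applies to positive sets, but
its decoder depends on the Borel code. The game gives one computable
decoder, at the cost of Borel determinacy. We do not know whether
Theorem~\ref{thm:main} can be proved in second-order arithmetic.
We also do not know whether $\equiv_T$ or $\equiv_A$ can be hyperfinite
on a Ramsey positive $\Delta^1_1$ set.

Finally, we have treated three particular spaces. It would be
interesting to determine which topological Ramsey spaces satisfy
Theorem~\ref{thm:main}. The third problem in \cite{BV}, which asks for
a characterization of the spaces on which every CBER is smooth on a
positive set, is not addressed here.

\end{document}
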